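\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=15cm,textheight=21cm,centering]{geometry}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\d{\delta}
\def\pa{\partial}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\newcommand{\mf}[1]{\mathbf{#1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{On the Bahri--Coron problem for weakly coupled elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical system
\[
-\Delta u_i=\mu_iu_i^3+\sum_{j\ne i}\beta_{ij}u_j^2u_i\quad\text{in }\Omega,\qquad u_i=0\quad\text{on }\pa\Omega,\qquad i=1,\dots,m,
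\]
in a fixed bounded domain $\Omega\subset\R^4$, for any $m\ge2$ and arbitrary competitive couplings. We prove that it has infinitely many positive non-synchronized solutions in every domain with one small hole, of any shape, and in an open and dense set of domains with nontrivial $\mathbb Z_2$-homology. No symmetry is assumed. For these domains this settles a conjecture of Pistoia, Soave and Tavares. We also show that in dimension $N\ge5$ strong competition rules out strictly positive solutions.
\end{abstract}

\maketitle

\section{Introduction}

Standing waves of coupled Gross--Pitaevskii equations lead, at the critical exponent $2^*=2N/(N-2)$, to the system
\begin{equation}\label{system}
\begin{cases}
-\Delta u_i=\mu_i|u_i|^{2^*-2}u_i+\sum_{j\ne i}\beta_{ij}|u_j|^{\frac{2^*}2}|u_i|^{\frac{2^*}2-2}u_i&\text{in }\Omega\\
u_i=0&\text{on }\pa\Omega,
\end{cases}\qquad i=1,\dots,m.
\end{equation}
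Here $\Omega\subset\R^N$ is a bounded domain of class $C^\infty$, $\mu_i>0$ and $\beta_{ij}=\beta_{ji}$. The coupling is competitive if $\beta_{ij}<0$ and cooperative if $\beta_{ij}>0$. The cubic system corresponds to $N=4$. A solution is \emph{positive} if $u_i>0$ in $\Omega$ for every $i$, and \emph{synchronized} if its components are multiples of one function.

The scalar problem
\begin{equation}\label{scalar}
-\Delta u=u^{2^*-1},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega
\end{equation}
has no solution in star-shaped domains. Coron \cite{Co} solved it in domains with a small hole, and Bahri and Coron \cite{BC} solved it whenever
\begin{equation}\label{top}\tag{T}
H_d(\Omega)\ne0\qquad\text{for some }d\ge1.
\end{equation}
Homology is always taken with coefficients in $\mathbb Z_2$. These theorems give synchronized solutions of \eqref{system} for some couplings, but none when the competition is strong.

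Pistoia and Soave \cite{PS} considered domains with $m$ distinct spherical holes whose radii are of order $\eps\to0$. They found a positive solution with one bubble at each hole, for $N=3$, and for $N=4$ if $\beta_{ij}<\bar\beta$ with $\bar\beta>0$ small. Gao, Guo and Zhang \cite{GGZ} recently obtained a nonnegative solution of this type for $N\ge5$, $m=2$ and $\beta_{12}<0$. Pistoia, Soave and Tavares \cite{PST} built towers of bubbles for $N=4$ and $\beta_{ij}=\beta<0$, in a symmetric domain with one shrinking spherical hole. There the admissible size of the hole depends on $\beta$ and on the number of bubbles. Clapp and Faya \cite{CF} proved multiplicity results for $m=2$ under symmetry assumptions.

All these results rely on a shrinking hole or on a symmetry. It is conjectured in \cite[Section 1]{PST} that neither is needed: \emph{if \eqref{top} holds and $\beta_{ij}=\beta<0$ is arbitrary, then \eqref{system} has a positive non-synchronized solution, and in fact infinitely many}.

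We prove the strong form of the conjecture for $N=4$, under a condition which involves only the scalar problem. Let $J(u)=\frac12\int_\Omega|\nabla u|^2-\frac14\int_\Omega u^4$ on $H^1_0(\Omega)$, and write $J^c=\{J\le c\}$. The condition is that some critical group does not vanish:
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\text{there is a compact set $\cS\subset\{J=c\}$ of solutions of \eqref{scalar}, isolated}\\
\text{from the other critical points of $J$, with $H_*(J^c,J^c\setminus\cS)\ne0$.}
\end{gathered}
\end{equation}
By the Morse lemma, one nondegenerate solution of \eqref{scalar} is enough.

\begin{theorem}\label{thm: main}
Let $N=4$, $m\ge2$, $\mu_1,\dots,\mu_m>0$, and let $\Omega$ satisfy \eqref{top} and \eqref{H}.
\begin{itemize}
\item[(i)] If the $\beta_{ij}$, $i\neq j$, are nonpositive and not all zero, then \eqref{system} has a sequence of positive solutions with energy tending to $+\infty$. In each of them, $u_i/u_j$ is non-constant whenever $\beta_{ij}<0$.
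\item[(ii)] For every $\Lambda>0$ there is $\bar\beta=\bar\beta(\Omega,\mu_1,\dots,\mu_m,\Lambda)>0$ such that \eqref{system} has a positive solution whenever $-\Lambda\le\beta_{ij}<\bar\beta$ for all $i\ne j$.
\end{itemize}
The assumptions on $\Omega$ hold in the following cases.
\begin{itemize}
\item[(a)] Up to a translation, $\{R_1<|x|<R_2\}\subset\Omega$ and $\{|x|<R_1\}\not\subset\overline\Omega$, where $R_2/R_1$ exceeds an absolute constant.
\item[(b)] $\Omega$ satisfies \eqref{top} and \eqref{scalar} has a nondegenerate solution. Such domains are open and dense, with respect to $C^\infty$ deformations, among all domains satisfying \eqref{top}.
\end{itemize}
\end{theorem}

Case (a) contains the four-dimensional domains of \cite{PS,PST}. One hole suffices, its shape is irrelevant, and its size does not depend on $m$, $\mu_i$ or $\beta_{ij}$. The conclusion is that a single such domain carries infinitely many solutions. In case (b) there need not be any small hole: $\Omega$ may be diffeomorphic to $S^1\times B^3$, for instance.

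The solutions are built one component at a time. Let
\[
U_{\d,\xi}(x)=\frac{2\sqrt2\,\d}{\d^2+|x-\xi|^2},\qquad U=U_{1,0},\qquad E=\frac14\int_{\R^4}U^4,
\]
so that $-\Delta U_{\d,\xi}=U_{\d,\xi}^3$. The induction uses the notion of \emph{essential level} (Definition \ref{def: ess}). This is an energy level with an associated compact, topologically stable set of positive solutions. The simplest example is given by a nondegenerate positive solution.

\begin{theorem}\label{thm: step}
Let $\Omega\subset\R^4$ satisfy \eqref{top}. Suppose that \eqref{system} with $m=n\ge1$, and with couplings of any sign, has an essential level $c$ with associated set $\cS$. Let $\mu_{n+1}>0$, and let $\beta_{1,n+1},\dots,\beta_{n,n+1}$ be nonpositive and not all zero. Then, for every large integer $k$, the system with $m=n+1$ has an essential level $c_k=c+kE/\mu_{n+1}+o(1)$. The associated solutions have the form
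\[
u_j=w_j+\phi_j\quad(j\le n),\qquad u_{n+1}=\mu_{n+1}^{-1/2}\sum_{i=1}^kU_{\d_i,\xi_i}+\phi_{n+1},
\]
where $(w_1,\dots,w_n)\in\cS$, $\xi_i\in\Omega$, $\d_i\le\exp(-k^{2/3}/C)$, and $\sum_j\int_\Omega|\nabla\phi_j|^2\to0$ as $k\to\infty$.
\end{theorem}

Part (i) of Theorem \ref{thm: main} cannot be extended to higher dimensions. If positivity is meant strictly, the conjecture is false there.

\begin{proposition}\label{prop: high}
Let $N\ge5$ and $m\ge2$. There is $b>0$, depending only on $N$ and $\max_i\mu_i$, such that \eqref{system} has no positive classical solution in any bounded smooth domain if $\beta_{ij}\le-b$ for all $i\ne j$.
\end{proposition}

The reason is the formation of dead cores, which is studied in \cite{GGZ,TVY}. The proposition is an elementary result of the same kind, with a threshold independent of the solution.

\begin{remark}
For $m=2$ and $\Omega$ as in Theorem \ref{thm: main}, the range of existence is now exactly known. A positive solution exists if and only if $\beta=\beta_{12}$ lies outside $[\min\mu_i,\max\mu_i]$, or $\beta=\mu_1=\mu_2$. For $\beta<0$ this is Theorem \ref{thm: main}, and the case $\beta\ge0$ is classical: existence follows by synchronization, and non-existence from the identity $\int_\Omega u_1u_2[(\mu_1-\beta)u_1^2+(\beta-\mu_2)u_2^2]=0$.
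\end{remark}

\begin{remark}
We do not prove the conjecture for every domain in $\R^4$: we do not know whether \eqref{top} implies \eqref{H}, so a nowhere dense set of domains may be left out. We also leave open the case $N=3$, and nonnegative solutions for $N\ge5$. Our solutions differ from those of \cite{PS}, and the constant $\bar\beta$ in (ii) is not claimed to be uniform as a hole shrinks.
\end{remark}

\begin{remark}
Several ingredients have a history. Solutions in $\R^N$ with one regular component and a symmetric ring of bubbles in the other appear in \cite{GLW,CMP,FMP,CDMP}, following \cite{DMPP}. For $N=4$, Chen, Medina and Pistoia \cite{CMP} let $\beta\to0^-$, and suggested using the number of bubbles as the parameter instead. That device goes back to Wei and Yan \cite{WY}, and was used for the cubic equation in dimension four, with symmetries, by V\'etois and Wang \cite{VW}. The drop of the energy of many bubbles placed on a cycle is the key observation of \cite{BC}. Reduced energies built on Green's function, and min-max arguments for them, are found in \cite{BLR,DFM}.

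Here the positions and sizes of the $k$ bubbles are all free. The two main points are an a priori estimate, polynomial in $k$, for the reduced problem (Lemma \ref{lem: interior}), and a linking which exists for every large $k$ and tolerates a degenerate background. The bubbles are exponentially small, so polynomial losses are harmless.
\end{remark}

\subsection*{Structure of the paper}
Theorem \ref{thm: step} is proved in Sections \ref{sec: scheme}--\ref{sec: reduced}, Theorem \ref{thm: main} in Section \ref{sec: main}, and Proposition \ref{prop: high} in Section \ref{sec: high}. Appendix \ref{app: tools} contains two auxiliary lemmas, and Appendix \ref{app: exp} the computations on the approximate solution.

\subsection*{Notation and preliminary results}
Except in Section \ref{sec: high}, $N=4$. We write $\|u\|=|\nabla u|_2$, where $|\cdot|_s$ is the $L^s$ norm, and we extend functions in $H^1_0(\Omega)$ by zero. We set $\rho(x)=\dist(x,\pa\Omega)$, and $\nu=\nabla\rho$ near $\pa\Omega$. With $\beta_{ii}=\mu_i$, the energy of the system with $n$ components is
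\[
J_n(\mf u)=\frac12\sum_{i\le n}\|u_i\|^2-\frac14\sum_{i,j\le n}\beta_{ij}\int_\Omega u_i^2u_j^2,\qquad \mf u\in H^1_0(\Omega,\R^n).
\]
It is analytic, and its Hessian is a compact perturbation of the identity. Hence the \L ojasiewicz--Simon inequality \cite{Si,Ch} holds: near each critical point $\mf u_0$, for some $\gamma>0$,
\begin{equation}\label{LS}
|J_n(\mf u)-J_n(\mf u_0)|\le C\|J_n'(\mf u)\|^{1+\gamma}.
\end{equation}
In particular $J_n$ takes finitely many values on a compact set of critical points.

The first three eigenvalues of $-\Delta\phi=\lambda U_{\d,\xi}^2\phi$ in $\mathcal D^{1,2}(\R^4)$ are $1$, $3$ and $6$. The first eigenspace is spanned by $U_{\d,\xi}$, and the second by its five derivatives in $\d$ and $\xi$ \cite{BE}.

\section{Proof of Theorem \ref{thm: step}: the reduction scheme}\label{sec: scheme}

\subsection{Essential levels}
A \emph{box} $T$ is a finite product of compact simplices and closures of smooth bounded open subsets of Euclidean spaces. A point $t\in T$ is \emph{stationary} for $f\in C^\infty(T)$ if $df(t)[e]\ge0$ for every $e$ in the tangent cone of $T$ at $t$. In the interior this means that $t$ is critical. If $[a,b]$ contains no stationary value, a partition of unity gives a vector field on $f^{-1}[a,b]$ which points into $T$ and along which $f$ strictly decreases. Therefore $f^a$ is a deformation retract of $f^b$.

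\begin{definition}\label{def: ess}
A number $c$ is an \emph{essential level} of $J_n$ if there are a box $T$, a function $f\in C^\infty(T)$ and $\eta>0$ with the following properties.
\begin{itemize}
\item[(E1)] The set $K$ of stationary points with $|f-c|\le\eta$ lies in the interior of $T$ and in $\{f=c\}$, and $H_*(f^{c+\eta},f^{c-\eta})\ne0$.
\item[(E2)] On a neighbourhood $O$ of $K$ there are smooth maps $t\mapsto\mf w_t\in H^1_0(\Omega,\R^n)$ and $t\mapsto\mf y^l_t\in C^\infty(\overline\Omega,\R^n)$, $1\le l\le\dim T$, such that $f(t)=J_n(\mf w_t)$ and the matrix $(\int\mf y_t^l\cdot\pa_{t_h}\mf w_t)_{l,h}$ is invertible. Moreover, $J_n'(\mf w_t)$ vanishes and $J_n''(\mf w_t)$ is nondegenerate on
\[
Y_t^\perp=\Big\{\phi\in H^1_0(\Omega,\R^n):\ \int_\Omega\mf y_t^l\cdot\phi=0\text{ for all }l\Big\}.
\]
\item[(E3)] For $t\in K$, all components of $\mf w_t$ are positive.
\end{itemize}
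\end{definition}

By (E1), $K\neq\emptyset$. By (E2), $\mf w_t$ solves the system with an additional right-hand side $\sum_la_l(t)\mf y_t^l$, where the $a_l$ are smooth and $|a_l|\le C|\nabla f|$. Hence the \emph{associated set} $\cS=\{\mf w_t:t\in K\}$ consists of positive solutions. For a nondegenerate positive solution one can take $T$ to be a point.

The Brezis--Kato theorem \cite{BK} and Schauder estimates, applied to this system and to its derivatives in $t$, show that $t\mapsto\mf w_t=(w_1,\dots,w_n)$ is smooth with values in $C^\infty(\overline\Omega,\R^n)$. We shrink $O$ so that all bounds are uniform in $t$. By Hopf's lemma and \eqref{LS} we may also assume that
\begin{equation}\label{background}
C^{-1}\rho\le w_j\le C\rho,\qquad |f(t)-c|\le C|\nabla f(t)|^{1+\gamma}\qquad\text{for }t\in O.
\end{equation}
We fix an open set $O'$ with $K\subset O'\Subset O$.

\subsection{The ansatz}
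Multiplying all components by the same constant, we may suppose that $\mu_{n+1}=1$. Let
\[
b_j=-\beta_{j,n+1}\ge0,\qquad V=V_t=\sum_{j\le n}b_jw_j^2 .
\]
Then $C^{-1}\rho^2\le V\le C\rho^2$ and $|\nabla V|\le C\rho$. Let $G=G_t$ be the Dirichlet Green function of $-\Delta+V$, multiplied by $4\pi^2$. Its regular part $H=H_t$ is defined in Lemma \ref{lem: green}.

The parameters of the $k$ bubbles are $\omega=(L,\sigma,\xi)$, where $\d_i^2=e^{-L}\sigma_i$ and $\sum_i\sigma_i=1$. They range in the box
\[
\cX=[k^{1/2},k^8]\times\Big\{\sigma:\ \sum_i\sigma_i=1,\ \sigma_i\ge k^{-30}\Big\}\times\{x\in\Omega:\ \rho(x)\ge k^{-3}\}^k .
\]
Let $\cX'$ be the subset where $|\xi_i-\xi_j|\ge k^{-20}$ for $i\ne j$. We perform the reduction for $t\in O$ and for $\omega$ in the larger set
\begin{equation}\label{admissible}
\tfrac12k^{1/2}<L<2k^8,\qquad\sigma_i>k^{-31},\qquad\rho(\xi_i)>k^{-4},\qquad|\xi_i-\xi_j|>k^{-21}.
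\end{equation}

From now on $C$ is independent of $k$, $t$ and $\omega$. \emph{We write $X\lesssim Y$, or $X=\cO(Y)$, if $|X|\le Ck^CY$.} Put $\d=e^{-L/2}$. Then $\d_i\le\d\lesssim\d_i$ and $|\log\d_i|\lesssim1$. For every $s>0$, a quantity $\cO(\d^s)$ tends to zero faster than any power of $k$.

Let $U_i=U_{\d_i,\xi_i}$, and let $W_i\in H^1_0(\Omega)$ solve $(-\Delta+V)W_i=U_i^3$. Set $W=\sum_iW_i$. The balls $B_i=B_{k^{-22}}(\xi_i)$ are disjoint and contained in $\Omega$. The function $U_i-W_i$ solves $(-\Delta+V)(U_i-W_i)=VU_i$ and equals $U_i$ on $\pa\Omega$. The maximum principle and direct computation give
\begin{equation}\label{basic}
\begin{gathered}
0\le W_i\le U_i,\quad U_i-W_i\lesssim\d\lesssim U_i\lesssim\d^{-1}\quad\text{in }\Omega,\qquad U_i\lesssim\d\quad\text{outside }B_i,\\
|U_i|_{L^2(\Omega)}+|U_i^2|_{4/3}+|U_i^3|_1\lesssim\d .
\end{gathered}
\end{equation}

The bubbles deplete the first $n$ components, and this has to be included in the ansatz. Let $\zeta_j\in\mathcal D^{1,2}(\R^4)$ be the solution of $-\Delta\zeta_j+b_jU^2(1+\zeta_j)=0$ given by the Lax--Milgram theorem. It is radial, and $-1\le\zeta_j\le0$ by the maximum principle. Integrating $|\Delta\zeta_j|\le b_jU^2$ we get
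\[
|\zeta_j(y)|+(1+|y|)|\nabla\zeta_j(y)|\le C(1+|y|)^{-2}\log(2+|y|).
\]
Thus $\zeta_{ji}(x)=\zeta_j((x-\xi_i)/\d_i)$ satisfies
\begin{equation}\label{zeta}
\Delta\zeta_{ji}=b_jU_i^2(1+\zeta_{ji}),\qquad|\zeta_{ji}|\lesssim\d U_i,\qquad|\nabla\zeta_{ji}|^2\lesssim\d U_i^3\qquad\text{in }\Omega.
\end{equation}
Let $h_j^0=w_j\sum_i\zeta_{ji}$, and let $\mf h$ be the projection of $\mf h^0$ onto $Y_t^\perp$ along the span of the $\pa_{t_l}\mf w_t$. Since $|\mf h^0|_1\lesssim\d^2$, we have $\mf h-\mf h^0=\cO(\d^2)$ in $C^2(\overline\Omega)$. The approximate solution is
\[
\mf z=(\mf w_t+\mf h,\,W).
\]
With $\psi_i^0=\d_i\pa_{\d_i}U_i$ and $\psi_i^l=\d_i\pa_{\xi_{i,l}}U_i$ for $1\le l\le4$, we look for a correction in
\[
\mf Z^\perp=Y_t^\perp\times Z^\perp,\qquad Z^\perp=\Big\{\phi\in H^1_0(\Omega):\ \int_\Omega U_i^2\psi_i^l\phi=0\text{ for all }i,l\Big\}.
\]

\begin{lemma}\label{lem: ansatz}
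We have $\|\mf z-(\mf w_t,\sum_iU_i)\|\lesssim\d$, and the restriction of $J_{n+1}'(\mf z)$ to $\mf Z^\perp$ has norm $\cO(\d^2)$. Moreover
\[
J_{n+1}(\mf z)=f(t)+kE+16\pi^2e^{-L}Q(t,\omega)+\cO(\d^4),
\]
where
\begin{equation}\label{def Q}
Q=\sum_i\sigma_iP_i-\sum_{i\ne j}\sqrt{\sigma_i\sigma_j}\,G(\xi_i,\xi_j),\qquad P_i=\tfrac14V(\xi_i)(L-\log\sigma_i)+R(\xi_i),
\end{equation}
and $R(x)-H(x,x)$ is a fixed linear combination of the functions $w_j(x)^2$.
\end{lemma}

The proof is given in Appendix \ref{app: exp}.

\section{The equations in $\mf Z^\perp$}\label{sec: orth}

\begin{proposition}\label{prop: orth}
For large $k$ there is a smooth map $(t,\omega)\mapsto\varphi\in\mf Z^\perp$ such that $\|\varphi\|\lesssim\d^2$, $J_{n+1}'(\mf z+\varphi)$ vanishes on $\mf Z^\perp$, and $J_{n+1}''(\mf z+\varphi)$ is nondegenerate on $\mf Z^\perp$. Define $\widehat Q$ by
\[
J_{n+1}(\mf z+\varphi)=f(t)+kE+16\pi^2e^{-L}\widehat Q(t,\omega).
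\]
Then, on $O'\times\cX'$,
\begin{equation}\label{C1}
|\widehat Q-Q|+|\nabla_{t,\omega}(\widehat Q-Q)|\lesssim\d^{1/2},
\end{equation}
and the matrix in {\rm(E2)}, formed with $\mf z+\varphi$ and with the functions $(\mf y_t^l,0)$ and $(0,U_i^2\psi_i^l)$, is invertible.
\end{proposition}

\subsection{Study of the linear part}

\begin{lemma}\label{lem: linear}
For large $k$, the form $J_{n+1}''(\mf z)$ is invertible on $\mf Z^\perp$, and its inverse has norm at most $C$.
\end{lemma}

\begin{proof}
We use the following criterion. Suppose that a bounded symmetric form on a Hilbert space $X^+\oplus X^-$ is at least $\kappa\|\cdot\|^2$ on $X^+$ and at most $-\kappa\|\cdot\|^2$ on $X^-$. Testing $\phi^++\phi^-$ against $\phi^+-\phi^-$ shows that it has an inverse of norm at most $2/\kappa$.

By \eqref{basic} and \eqref{zeta}, the functions $W$, $\mf h$ and $W^2-\sum U_i^2$ are $\cO(\d)$ in $L^2(\Omega)$, and $|\mf h|\lesssim1$. Hence, up to a form of norm $\cO(\d)$, the Hessian is the direct sum of
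\[
q_1(\phi)=J_n''(\mf w_t)[\phi,\phi]+\sum_jb_j\int W^2\phi_j^2\quad\text{on }Y_t^\perp
\]
and
\[
q_2(\phi)=\|\phi\|^2+\int V\phi^2-3\sum_i\int U_i^2\phi^2\quad\text{on }Z^\perp .
\]

\noindent\textbf{Step 1)} For $q_1$, let $X^\pm$ be the positive and negative spectral subspaces of $J_n''(\mf w_t)$ on $Y_t^\perp$. The added term is nonnegative, so $q_1$ is uniformly positive on $X^+$. On the finite-dimensional space $X^-$ we have $|\phi|_\infty\le C\|\phi\|$ by elliptic regularity. There the added term is $\cO(\d^2)\|\phi\|^2$, and the criterion applies.

\smallskip
\noindent\textbf{Step 2)} For $q_2$, let $X^+=\{\phi\in Z^\perp:\int U_i^3\phi=0\text{ for all }i\}$. Let $\chi_i$ equal $1$ on $B_{\d^{1/2}}(\xi_i)$, vanish outside $B_{\d^{1/4}}(\xi_i)$, and be affine in $\log|x-\xi_i|$ in between. The supports are disjoint, and $\chi=\sum\chi_i$ satisfies $|\nabla\chi|_4^4\le CkL^{-3}\to0$. By the H\"older and Sobolev inequalities,
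\[
\sum_i\|\chi_i\phi\|^2=\|\chi\phi\|^2\le(1+o(1))\|\phi\|^2 .
\]
The $L^4$ norm of $U_i$ outside $B_{\d^{1/2}}(\xi_i)$ is $\cO(\d^{1/2})$, and $|\psi_i^l|\le CU_i$. So, for $\phi\in X^+$, the function $\chi_i\phi$ is orthogonal to $U_i$ and to the $\psi_i^l$ up to $\cO(\d^{1/2})\|\phi\|$. The third eigenvalue being $6$,
\[
\int U_i^2\phi^2\le\tfrac16\|\chi_i\phi\|^2+\cO(\d^{1/2})\|\phi\|^2 .
\]
Summing over $i$ gives $q_2\ge\frac14\|\cdot\|^2$ on $X^+$.

Multiplication by $\chi_i$ changes $U_i$ and $\psi_i^l$ by $\cO(\d^{1/2})$ in norm. We can therefore add to $\chi_iU_i$ a combination of the $\chi_j\psi_j^l$, with coefficients $\cO(\d^{1/2})$, so as to obtain an element of $Z^\perp$. These $k$ elements span a complement $X^-$ of $X^+$, on which $q_2=-(2+o(1))\|\cdot\|^2$. The criterion applies again.
\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Proposition \ref{prop: orth}]
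All derivatives of $J_{n+1}$ are $\cO(1)$ on the unit ball centred at $\mf z$. By Lemmas \ref{lem: ansatz} and \ref{lem: linear}, the contraction principle gives a unique solution $\varphi\in\mf Z^\perp$ with $\|\varphi\|\le\d$, and $\|\varphi\|\lesssim\d^2$. The Hessian at $\mf z+\varphi$ is still uniformly invertible on $\mf Z^\perp$, so $\varphi$ is smooth by the implicit function theorem. Also $J_{n+1}(\mf z+\varphi)=J_{n+1}(\mf z)+\cO(\d^4)$. Thus
\begin{equation}\label{C0}
e^{-L}(\widehat Q-Q)=\cO(\d^4),\qquad\Big\|\mf z+\varphi-\Big(\mf w_t,\sum_iU_i\Big)\Big\|\lesssim\d .
\end{equation}

We obtain the derivative estimates by interpolation. Fix a point of $O'\times\cX'$, with scales $\bar\d_i$, and use the coordinates $(t,\log\d_i,\xi_i/\bar\d_i)$ in the ball of radius $\ell=\d^{1/2}$ around it. In this ball $t\in O$ and \eqref{admissible} holds. By scale invariance, the derivatives of any fixed order of $U_i$ and $\psi_i^l$ in these coordinates are bounded in $\mathcal D^{1,2}$. The same follows for $W_i=(-\Delta+V_t)^{-1}U_i^3$ and for $\zeta_{ji}=-(-\Delta+b_jU_i^2)^{-1}(b_jU_i^2)$. Hence the derivatives of $\mf z$, and of the functionals defining $\mf Z^\perp$, are $\cO(1)$.

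Write the equation for $\varphi$ with Lagrange multipliers. Its linearization in $\varphi$ and in the multipliers has an inverse of norm $\cO(1)$. This follows from Lemma \ref{lem: linear}, since the constraint functionals have a uniformly invertible matrix on the vectors $(\pa_{t_l}\mf w_t,0)$ and $(0,\chi_i\psi_i^l)$. Differentiating the equation repeatedly, we find that the derivatives of $\varphi$ of any fixed order are $\cO(1)$. So are those of $e^{-L}Q$, by Lemma \ref{lem: green}(ii).

We now apply, along coordinate lines, the elementary inequality
\[
\|g'(0)\|\le C\Big(\ell^{-1}\sup_{[-\ell,\ell]}\|g\|+\ell^7\sup_{[-\ell,\ell]}\|g^{(8)}\|\Big).
\]
The two differences in \eqref{C0} then have first derivatives $\cO(\d^{7/2})$ and $\cO(\d^{1/2})$, respectively. Returning to the variables $(t,\omega)$ costs a factor $\cO(\d^{-1})$, and $e^L=\d^{-2}$. This proves \eqref{C1}. Finally, in the rescaled coordinates the matrix in (E2) is within $\cO(\d^{1/2})$ of a block diagonal matrix. Its blocks are the matrix of $\mf w_t$ and $k$ copies of a fixed positive diagonal matrix, so it is invertible.
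\end{proof}

\section{The reduced problem}\label{sec: reduced}

Write $\rho_i=\rho(\xi_i)$ and $G_{ij}=G(\xi_i,\xi_j)$. By Lemma \ref{lem: green}(iii), on $O'\times\cX$ we have
\begin{equation}\label{P}
C^{-1}(L\rho_i^2+\rho_i^{-2})-C\le P_i\le C(L\rho_i^2+\rho_i^{-2})\le Ck^8 .
\end{equation}
The next lemma keeps the relevant stationary points away from the faces of $\cX$.

\begin{lemma}\label{lem: interior}
Let $k$ be large, and let $(t,\omega)\in O'\times\cX'$ satisfy $\widehat Q\ge-\frac12$. Suppose that $d\widehat Q[e]\ge0$ for every direction $e$ in the variables $(\sigma,\xi)$ which belongs to the tangent cone of $\cX$. Then
\[
\rho_i\ge k^{-2}/C,\qquad\sigma_i\ge k^{-24}/C\quad\text{for all }i,\qquad L\ge k^{2/3}/C .
\]
\end{lemma}

\begin{proof}
By \eqref{C1}, $Q\ge-1$ and $dQ[e]\ge-k^{-31}|e|$ for the same directions. Let
\[
S_i=\sum_{j\ne i}\sqrt{\sigma_j/\sigma_i}\;G_{ij}>0 .
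\]

\noindent\textbf{Step 1)} We have
\[
\pa_{\sigma_i}Q=P_i-\tfrac14V(\xi_i)-S_i\le Ck^8,\qquad\sum_j\sigma_j\pa_{\sigma_j}Q=Q-\tfrac14\sum_j\sigma_jV(\xi_j)\ge-C .
\]
Moving $\sigma$ towards the $i$-th vertex of its simplex, we obtain
\[
-1\le(1-k^{-29})\pa_{\sigma_i}Q+k^{-30}\sum_j\pa_{\sigma_j}Q-\sum_j\sigma_j\pa_{\sigma_j}Q\le(1-k^{-29})\pa_{\sigma_i}Q+C .
\]
Hence $\pa_{\sigma_i}Q\ge-C$, and by \eqref{P}
\begin{equation}\label{S}
S_i\le C_0(L\rho_i^2+\rho_i^{-2})\qquad\text{for every }i .
\end{equation}

\noindent\textbf{Step 2)} Let $\eps=1/(16C_0)$. By Lemma \ref{lem: green}, there is $\rho_*>0$ such that $\pa_\nu R\le-\frac14\rho^{-3}$ and \eqref{monotone} hold at points with $\rho\le\rho_*$. Choose $i$ with $\rho_i$ minimal. If $\rho_i\le\rho_*$, we move $\xi_i$ alone in the inward direction $\nu$. Using \eqref{monotone} and \eqref{S}, we get
\[
-k^{-31}\le\nu\cdot\nabla_{\xi_i}Q\le\sigma_i\Big(CL\rho_i-\frac1{4\rho_i^3}+\frac{2\eps S_i}{\rho_i}\Big)\le\sigma_i\Big(CL\rho_i-\frac1{8\rho_i^3}\Big).
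\]
Since $\sigma_i\ge k^{-30}$, this gives $\rho_i^{-4}\le CL$. The same bound is trivial if $\rho_i>\rho_*$. Therefore $\rho_j\ge L^{-1/4}/C\ge k^{-2}/C$ for all $j$.

\smallskip
\noindent\textbf{Step 3)} Now \eqref{S} gives $S_i\le CL$, while $G_{ij}\ge\rho_i\rho_j/C\ge L^{-1/2}/C$ by Lemma \ref{lem: green}(i). Thus
\[
\sum_{j\ne i}\sqrt{\sigma_j/\sigma_i}\le CL^{3/2}\le Ck^{12}.
\]
When $\sigma_i$ is minimal, the left-hand side is at least $k-1$ and at least $(2\sigma_i)^{-1/2}$. The two remaining bounds follow.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm: step}]
\textbf{Step 1)} \emph{A function on the box $T\times\cX$.}
Let $\tau:\R\to\R$ be smooth and nondecreasing, with $\tau(s)=s$ for $s\ge-1$ and $\tau(s)=-2$ for $s\le-3$. If $\omega\in\cX'$ and $|\xi_i-\xi_j|\le2k^{-20}$ for some $i\neq j$, then $G_{ij}\ge k^{40}/C$, and hence $\widehat Q\le Ck^8-k^{10}/C<-3$. So $q=\tau(\widehat Q)$, extended by $-2$ outside $\cX'$, is smooth on $O'\times\cX$.

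Fix $t_0\in K$ and $\theta\in C_c^\infty(O',[0,1])$ with $\theta=1$ near $K$. On $T\times\cX$ define
\begin{align*}
\tilde q(t,\omega)&=\theta(t)q(t,\omega)+(1-\theta(t))q(t_0,\omega),\\
g(t,\omega)&=f(t)-c+16\pi^2e^{-L}\tilde q(t,\omega).
\end{align*}
Notice that $|\tilde q|+|\nabla_t\tilde q|\lesssim1$. Let $\lambda=e^{-k^7}$.

\smallskip
\noindent\textbf{Step 2)} \emph{Stationary points of $g$ with $\lambda/2\le g\le\eta/2$ are interior, and give positive solutions.}
At such a point $|f(t)-c|\le\eta$, and $df(t)[e]\ge-o(1)|e|$ on the tangent cone of $T$. By (E1) and compactness, $\dist(t,K)\to0$ as $k\to\infty$. So $t$ is interior, $\theta=1$ near $t$, and $|\nabla f(t)|\lesssim e^{-L}$. By \eqref{background}, $f(t)-c=o(e^{-L})$, that is,
\[
g=16\pi^2e^{-L}(q+o(1)).
\]
As $g\ge\lambda/2$, we deduce that $q>-\frac12$ and $L<k^8$. Near our point we then have $q=\widehat Q$ and
\begin{equation}\label{g is J}
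g+c+kE=J_{n+1}(\mf z+\varphi).
\end{equation}
By Lemma \ref{lem: interior} the point is interior, and $L\ge k^{2/3}/C$. By Proposition \ref{prop: orth}, $(u_1,\dots,u_n,v)=\mf z+\varphi$ is a critical point of $J_{n+1}$.

Since $W\ge0$, we have $|v^-|_4\lesssim\d^2$. Testing the last equation with $v^-$ gives $\|v^-\|^2\le C|v^-|_4^2\|v^-\|^2$, so $v\ge0$. On the set $\{u_j<0\}$ we have $w_l\le Cw_j\le C|u_j-w_j|$ for all $l\le n$, by \eqref{background}. Hence every $u_l$ has $L^4$ norm $\cO(\d)$ on this set. We test the $j$-th equation with $u_j^-$ and discard the term containing $b_jv^2$, which has a favourable sign. This gives $\|u_j^-\|^2\lesssim\d^2\|u_j^-\|^2$, so $u_j\ge0$. All components are nontrivial and smooth, hence positive by the strong maximum principle.

\smallskip
\noindent\textbf{Step 3)} \emph{The linking.}
By Lemma \ref{lem: sphere} there are a smooth map $\Pi:\overline\Omega\to S^d$ and a class $\alpha\in H_d(M)$ with $\Pi_*\alpha\ne0$. Here $M=\{x\in\Omega:\rho\ge\rho_0\}$ is a fixed deformation retract of $\overline\Omega$. Choose $p_1,\dots,p_k\in S^d$ at mutual distance at least $1/k$, and set
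\begin{align*}
A&=[k^{1/2},k^8]\times\{(\tfrac1k,\dots,\tfrac1k)\}\times M^k,\qquad A_0=A\cap\{L=k^{1/2}\text{ or }L=k^8\},\\
B&=\{\omega\in\cX:\ L=k^7,\ \Pi(\xi_i)=p_i\text{ for all }i\}.
\end{align*}
Consider the map $\omega\mapsto(L,\Pi(\xi_1),\dots,\Pi(\xi_k))$. It sends the class $[k^{1/2},k^8]\times\alpha\times\dots\times\alpha$ to the generator of the local homology of $\R\times(S^d)^k$ at $(k^7,p_1,\dots,p_k)$. Therefore
\begin{equation}\label{link}
H_*(A,A_0)\to H_*(\cX,\cX\setminus B)\quad\text{is not zero.}
\end{equation}

We estimate $\tilde q$ on these sets, uniformly in $t$. On $M$ we have $G\ge1/C$ and $P_i\le CL$. So on $A\cap\{L=k^{1/2}\}$ we have $Q\le Ck^{1/2}-(k-1)/C$, and $\tilde q=-2$. On $\{L=k^8\}$ we have $e^{-L}|\tilde q|=o(\lambda)$. On $B$ we have $|\xi_i-\xi_j|\ge1/(Ck)$, because $\Pi$ is Lipschitz, and hence $G_{ij}\le Ck^2$. Since $\sum_{i\ne j}\sqrt{\sigma_i\sigma_j}\le k$ and $L\rho^2+\rho^{-2}\ge2\sqrt L$, \eqref{P} gives
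\[
Q\ge k^{7/2}/C-Ck^3\qquad\text{on }B,
\]
and so $\tilde q\ge1$ there. Consequently, for all $a\in[\lambda/2,\lambda]$ and $a'\in[\eta/4,\eta/2]$, we have inclusions of pairs
\[
(f^{c+\lambda/4},f^{c-\eta})\times(A,A_0)\ \subset\ (g^{a'},g^{a})\ \subset\ (f^{c+\eta},\{f<c\})\times(\cX,\cX\setminus B),
\]
where as usual $(X,X_0)\times(Y,Y_0)=(X\times Y,X_0\times Y\cup X\times Y_0)$. By (E1), the inclusion of the first factors induces an isomorphism between nonzero homologies. By \eqref{link} and the K\"unneth formula, the composite inclusion is nonzero in homology. Hence $H_*(g^{a'},g^a)\ne0$.

\smallskip
\noindent\textbf{Step 4)} By Step 2 and \eqref{LS}, $g$ has finitely many stationary values in $[\lambda/2,\eta/2]$. Choose $a$ and $a'$ different from them. By Step 3 and the exact sequence of a triple, one of these values, say $s$, satisfies $H_*(g^{s+\eta'},g^{s-\eta'})\ne0$ for small $\eta'>0$. By Step 2, $s=o(1)$. The function $g+c+kE$ on $T\times\cX$ thus satisfies (E1) and (E3) at the level $c_k=c+kE+s$. Property (E2) follows from \eqref{g is J} and Proposition \ref{prop: orth}. The description of the solutions follows from \eqref{C0}, since $\dist(t,K)\to0$ and $L\ge k^{2/3}/C$.
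\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

We recall a standard consequence of \eqref{LS}. Let $F$ be $J$, or a smooth function on a box. Let $c$ be an isolated critical (respectively, stationary) value. Suppose that the corresponding set $K$ is compact and interior, that the \L ojasiewicz inequality holds near $K$, and that the Palais--Smale condition holds near the level $c$. Take a descending flow which is the gradient flow near $K$. The length of the flow line from $u$ down to the level $c$ is bounded by a positive power of $F(u)-c$, so $F^{c+\eta}$ deformation retracts onto $F^c$. Likewise $F^c\setminus K$ deformation retracts onto $F^{c-\eta}$. Hence, for small $\eta$,
\begin{equation}\label{groups}
H_*(F^{c+\eta},F^{c-\eta})\cong H_*(F^c,F^c\setminus K).
\end{equation}

\begin{lemma}\label{lem: start}
If \eqref{H} holds, then $c$ is an essential level of $J$.
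\end{lemma}

\begin{proof}
The set $\cS$ is bounded in $L^\infty$. Let $Y$ be the span of the first $p$ Dirichlet eigenfunctions of $-\Delta$. For $w\in\cS$ we have $\int u^2\phi^2\le2\int w^2\phi^2+C\|u-w\|^2\|\phi\|^2$. So we can fix $r>0$, and then $p$, such that within distance $4r$ of $\cS$ there is no other critical point and $J''\ge\frac12\|\cdot\|^2$ on $Y^\perp$. We may also assume that the $Y^\perp$-components of the elements of $\cS$ have norm less than $r$.

Let $K$ be the projection of $\cS$ on $Y$. For $t$ in a small neighbourhood $O$ of $K$, the function $\phi\mapsto J(t+\phi)$ is uniformly convex on the ball of radius $2r$ in $Y^\perp$. By the implicit function theorem it has a minimum point $\phi_t$ in this ball, which is unique and smooth in $t$. Put $w_t=t+\phi_t$ and $f(t)=J(w_t)$. Then $K$ is the critical set of $f$, and (E2), (E3) hold with the eigenfunctions as $\mf y^l$. Excision, and the deformation along the segments from $t+\phi$ to $w_t$, give $H_*(f^c,f^c\setminus K)\cong H_*(J^c,J^c\setminus\cS)\ne0$.

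Take $\theta\in C_c^\infty(O)$ equal to $1$ near $K$. Let $s\in(0,1)$ be a regular value both of $\theta$ and of its restriction to the hypersurface $\{f=c\}\setminus K$. The box $T=\{\theta\ge s\}$ has no stationary boundary point at the level $c$. By compactness, $c$ is an isolated stationary value, and (E1) follows from \eqref{groups}.
\end{proof}

\begin{proof}[Proof of {\rm(i)}]
Join $i$ and $j$ by an edge if $\beta_{ij}<0$. The system splits into independent systems, one for each connected component of this graph. Order the vertices of a connected component so that each of them, after the first, is adjacent to an earlier one. Lemma \ref{lem: start}, after multiplication by a constant, gives an essential level for the first equation. Theorem \ref{thm: step} then adds the other equations one at a time.

At each step, as $k\to\infty$, the new function $v$ satisfies $|v|_2/\|v\|\to0$, while the others approach the previous associated set, which is compact. So for large $k$ no two of them are proportional. At least one step is performed, and letting $k\to\infty$ in the last one we obtain solutions with unbounded energy.
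\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By compactness, it suffices to find a positive solution for all couplings close to given ones with $\beta_{ij}\le0$. For the given couplings, each connected component has an essential level. We claim that so does the whole system.

Let $(T_i,f_i,c_i,\eta_i)$, $i=1,2$, correspond to two uncoupled systems. Let $\theta_i$ be an increasing diffeomorphism of $\R$ which is the identity up to $c_i+\eta_i/2$ and is very large at $c_i+\eta_i$. Set $f=\theta_1(f_1)+\theta_2(f_2)$ and $c=c_1+c_2$. For small $\eta$,
\[
\prod_i(f_i^{c_i+\eta/2},f_i^{c_i-\eta_i})\subset(f^{c+\eta},f^{c-\eta})\subset\prod_i(f_i^{c_i+\eta_i},\{f_i<c_i\}),
\]
and the stationary points with $|f-c|\le\eta$ are those of $K_1\times K_2$. The K\"unneth formula gives (E1), while (E2) and (E3) are clear. The claim follows.

Now perturb the couplings. By (E2) and the implicit function theorem, there is $\varphi_t\in Y_t^\perp$, small in $C^1$ with respect to $t$, such that the differential of the perturbed energy at $\mf w_t+\varphi_t$ vanishes on $Y_t^\perp$. Glue the resulting reduced energy to $f$ with a fixed cut-off equal to $1$ near $K$. We obtain a function $\hat f$ which is $C^1$-close to $f$, so that
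\[
(f^{c+\eta/4},f^{c-\eta})\subset(\hat f^{c+\eta/2},\hat f^{c-\eta/2})\subset(f^{c+\eta},f^{c-\eta/4}).
\]
Thus $\hat f$ has a stationary point with $|\hat f-c|\le\eta/2$. It is close to $K$, and hence gives a solution. This solution is close to a positive one, and it is positive by the argument used for $u_j$ in Step 2 of the proof of Theorem \ref{thm: step}.
\end{proof}

\begin{proof}[Proof of {\rm(a)}]
This is Coron's argument \cite{Co} in homological form. By scaling, let $R_2=R$ and $R_1=1/R$, and take $x_0\notin\overline\Omega$ with $|x_0|<R_1$. The unit sphere shows that $H_3(\Omega)\ne0$. By \cite{St}, $J$ satisfies the Palais--Smale condition at levels in $(E,2E)$, and critical points at these levels do not change sign. Define the continuous map
\[
\Theta(u)=\|u\|^{-2}\Big(\int_\Omega u^4,\ \int_\Omega(x-x_0)u^4\Big)\in\R\times\R^4,\qquad\Theta(0)=0 .
\]
The infimum $a_0$ of $J$ on $\Theta^{-1}(1,0)$ is larger than $E$. Indeed, a sequence in this set with $J\to E$ would be minimizing for the Sobolev inequality. A subsequence would concentrate at a point of $\overline\Omega$, while its barycentre is $x_0$. Fix regular values $a\in(E,\min\{a_0,\frac32E\})$ and $a'\in(\frac32E,2E)$.

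Let $\chi$ be a standard cut-off, supported in the annulus and equal to $1$ for $2/R\le|x|\le R/2$. Direct computation gives $\|(1-\chi)U_{1-|y|,y}\|\le C(1-|y|)/R$ for $|y|<1$. Let $u_y$ be the positive multiple of $\chi U_{1-|y|,y}$ with $\|u_y\|^2=\int u_y^4$. If $R$ exceeds an absolute constant, then $J(su_y)\le J(u_y)\le\frac32E$ for all $s\geq0$. Moreover, as $|y|\to1$, $J(u_y)\to E$ and the barycentre of $u_y^4$ is $y+o(1)$. So for $r$ close to $1$, the map $(s,y)\mapsto su_y$ sends $[0,2]\times\overline B_r$ into $J^{a'}$ and its boundary into $J^a$. Its composition with $\Theta$ has degree one at $(1,0)$. Hence $H_5(J^{a'},J^a)\ne0$.

There are finitely many critical values in $(a,a')$. By \eqref{groups}, one of them has a critical set with nontrivial critical groups. This set is $\cS\cup(-\cS)$, where $\cS$ consists of positive solutions, and the two parts have isomorphic groups. This proves \eqref{H}.
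\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Openness follows from the implicit function theorem and Hopf's lemma. For density we use transversality, as in \cite{ST}. Choose vector fields $X_j\in C_c^\infty(\R^4,\R^4)$ with $\|X_j\|_{C^j}\le1$, whose span is dense in $C(\overline\Omega,\R^4)$. For small $a\in\ell^1$ let $\Omega_a=(\mathrm{id}+\sum a_jX_j)(\Omega)$. Pulling $\Delta u+u^3$ back from $\Omega_a$ gives a smooth map $F(a,u)\in L^5(\Omega)$, which is Fredholm of index zero in $u$. We consider it on the open set of those $u\in W^{2,5}\cap W_0^{1,5}(\Omega)$ with $\inf u/\rho>0$.

We claim that $0$ is a regular value. At a zero of $F$, transport everything to $\Omega_a$, and let $\psi$ annihilate the range of the differential. Then $\Delta\psi+3u^2\psi=0$ and $\psi=0$ on $\pa\Omega_a$. The derivative of $F$ along a deformation with velocity $X$ is $-(\Delta+3u^2)(X\cdot\nabla u)$. Green's formula gives $\int_{\pa\Omega_a}\pa_\nu\psi\,\pa_\nu u\,X\cdot\nu=0$ for a dense set of $X$. As $\pa_\nu u\ne0$, we get $\pa_\nu\psi=0$, and $\psi=0$ by unique continuation.

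By the Sard--Smale theorem, for a dense set of $a$ all solutions of \eqref{scalar} in $\Omega_a$ are nondegenerate. At least one solution exists by the theorem of Bahri and Coron \cite{BC}.
\end{proof}

\section{Proof of Proposition \ref{prop: high}}\label{sec: high}

Let $s=2^*/2\in(1,2)$ and $\mu=\max_i\mu_i$, and suppose that a positive solution exists. After relabelling, translating and rescaling, we have $u_1(0)=1$ and $u_i\le1$ for all $i$. The extensions by zero satisfy, in the sense of distributions in $\R^N$,
\[
\Delta u_1\ge-\mu,\qquad\Delta u_2\ge b\,u_1^su_2^{s-1}-\mu u_2 .
\]
By the first inequality, the mean of $1-u_1$ on $B_r$ is at most $\mu r^2$. Hence $|\{u_1\le\frac12\}\cap B_r|\le2\mu r^2|B_r|$.

Let $M(r)=\sup_{B_r}u_2$ and $r\le1$. Testing the second inequality with a cut-off gives
\[
b\int_{B_{2r}}u_1^su_2^{s-1}\le Cr^{N-2}M(4r),
\]
and the mean value inequality gives $M(r)\le Cr^{-N}\int_{B_{2r}}u_2+\mu r^2M(4r)$. We split the last integral according to whether $u_1\le\frac12$ or not, and obtain
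\[
M(r)\le C\big(r^2+b^{-1}r^{-2}M(4r)^{2-s}\big)M(4r),\qquad C=C(N,\mu).
\]
Let $\gamma=2/(2-s)$ and $r_j=4^{-j}b^{-1/4}$, where $b\ge1$ is so large that $2Cb^{-1/2}\le4^{-\gamma}$. If $M(4r_j)\le4^{-j\gamma}$, the bracket at $r=r_j$ is at most $2b^{-1/2}$, and so $M(4r_{j+1})\le4^{-(j+1)\gamma}$. Since $M(4r_0)\le1$, induction gives $u_2(0)=0$. But $0\in\Omega$, a contradiction. \qed

\appendix

\section{}\label{app: tools}

\begin{lemma}\label{lem: sphere}
If $\Omega\subset\R^4$ satisfies \eqref{top}, there are $d\in\{1,2,3\}$ and a smooth map $\Pi:\overline\Omega\to S^d$ which is nonzero on $H_d$.
\end{lemma}

\begin{proof}
If $H_3(\Omega)\ne0$, then $\R^4\setminus\overline\Omega$ has a bounded component, and we project radially from one of its points. If $H_2(\Omega)\ne0$, Alexander duality gives a $2$-cycle of $\Omega$ which has odd linking number with a smooth embedded circle in $S^4\setminus\overline\Omega$. Circles in $S^4$ are unknotted, so the complement of this circle is homotopy equivalent to $S^2$, and this gives $\Pi$. In the remaining case $H_2(\Omega)=0$ and $H_1(\Omega)\neq0$. By the universal coefficient theorem, $H_1(\Omega;\mathbb Z)$ has no $2$-torsion, and thus has a summand $\mathbb Z$. The projection onto this summand is induced by a map to $S^1$.
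\end{proof}

\begin{lemma}\label{lem: green}
The following hold uniformly for $t\in O$, with $r=|x-y|$.
\begin{itemize}
\item[(i)] $G(x,y)$ is bounded above and below by positive multiples of $r^{-2}\min\{1,\rho(x)\rho(y)r^{-2}\}$.
\item[(ii)] $G(x,y)=r^{-2}+a(x,y)\log r-H(x,y)$, where $a$ is smooth in $(t,x,y)$ up to $\pa\Omega$ and $a(y,y)=V(y)/2$. The derivatives of $H$ of order $j$ in $(t,x,y)$ are bounded by $C_j\min\{\rho(x),\rho(y)\}^{-2-j}$.
\item[(iii)] As $\rho(x)\to0$, we have $\rho^2H(x,x)\to\frac14$ and $\rho^3\pa_\nu[H(x,x)]\to-\frac12$.
\item[(iv)] For every $\eps>0$, if $\rho(x)$ is small enough, $y\neq x$ and $\rho(y)\ge\rho(x)$, then
\begin{equation}\label{monotone}
\nu(x)\cdot\nabla_xG(x,y)\ge-\eps\,G(x,y)/\rho(x).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the classical estimate of \cite{Zh,HS}. It is uniform because $G$ lies between the Green functions of the potentials $0$ and $\sup_{t}|V_t|_\infty$.

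Hadamard's parametrix construction \cite[Section 17.4]{Ho}, applied to a smooth extension of $V$, gives a smooth function $a$ with $a(y,y)=V(y)/2$ such that $(-\Delta_x+V)(r^{-2}+a\log r)$ is $4\pi^2$ times the Dirac mass at $y$, plus a smooth function. So $H(\cdot,y)$ solves an equation with smooth right-hand side and boundary values $r^{-2}+a\log r$. We differentiate in $t$ and $y$, and use the maximum principle and interior estimates. This gives (ii).

For the rest, take any sequences $t_h\in O$ and $x_h$ with $\rho_h=\rho(x_h)\to0$. Dilate by $1/\rho_h$ and apply a rigid motion, so that $x_h$ and $\nu(x_h)$ both become $e_4$, and the domains converge to $\{z_4>0\}$. By (i), any limit of $\rho_h^2G$ vanishes on the boundary and at infinity. It is therefore the Green function of the half-space,
\[
G_\infty(z,z')=|z-z'|^{-2}-|z-\bar z'|^{-2},
\]
where the bar denotes reflection. By (ii), $\rho_h^2H\to|z-\bar z'|^{-2}$ in $C^1_{\rm loc}$, and (iii) follows.

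For (iv), let $\rho(y_h)\ge\rho_h$ and $|x_h-y_h|/\rho_h\to\ell\in[0,\infty]$. We must show that the lower limit of $\rho_h\,\nu\cdot\nabla_x\log G(x_h,y_h)$ is nonnegative.

If $\ell=0$, then $G=(1+o(1))r^{-2}$. Since $0\le\rho(y)-\rho(x)\le\nu(x)\cdot(y-x)+Cr^2$, part (ii) gives $\nu\cdot\nabla_xG\ge-Cr^{-2}-C\rho_h^{-3}$, which suffices.

If $0<\ell<\infty$, the rescaled points $y_h$ converge, along a subsequence, to some $z'\neq e_4$ with $z_4'\ge1$. The claim follows from
\[
\pa_{z_4}G_\infty(e_4,z')=\frac{2(z_4'-1)}{|e_4-z'|^4}+\frac{2(z_4'+1)}{|e_4-\bar z'|^4}>0 .
\]

If $\ell=\infty$, consider the rescaled functions $G(\cdot,y_h)/G(x_h,y_h)$. By (i), a subsequence converges in $C^1_{\rm loc}$ to a harmonic function on the half-space which lies between $0$ and $Cz_4$ and equals $1$ at $e_4$. This function is $z_4$, and the limit in question is $1$.
\end{proof}

\section{}\label{app: exp}

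We prove Lemma \ref{lem: ansatz}. Let $\mathcal U=\sum_iU_i$. From \eqref{basic} and \eqref{zeta},
\[
|\mf h|\lesssim\d\,\mathcal U\lesssim1,\qquad|\mf h|_2+|\nabla\zeta_{ji}|_{L^{4/3}(\Omega)}\lesssim\d^2,\qquad\|\mf h\|\lesssim\d .
\]
Moreover
\begin{equation}\label{local}
W=U_i+\cO(\d),\qquad h_j=w_j\zeta_{ji}+\cO(\d^2)\qquad\text{in }B_i,
\end{equation}
while $W\lesssim\d$ and $|\mf h|\lesssim\d^2$ outside these balls. Since $\|W_i\|^2\le\int U_i^3W_i$, we have $\|U_i-W_i\|^2\le\int_{\R^4}U_i^3(U_i-W_i)\lesssim\d^2$. This proves the first assertion.

\smallskip
\noindent\textbf{Estimate of the remainder.} As $J_n'(\mf w_t)$ vanishes on $Y_t^\perp$, it suffices to bound $J_{n+1}'(\mf z)-(J_n'(\mf w_t),0)$ in $L^{4/3}$. For $j\le n$, its $j$-th component is $-\Delta h_j+b_jW^2(w_j+h_j)+\cO(|\mf h|)$. By \eqref{zeta} and \eqref{local}, this equals
\[
b_j\Big[W^2(w_j+h_j)-w_j\sum_iU_i^2(1+\zeta_{ji})\Big]+\cO\Big(\d\,\mathcal U+\sum_i|\nabla\zeta_{ji}|\Big)=\cO\Big(\d\,\mathcal U+\sum_i|\nabla\zeta_{ji}|\Big).
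\]
The last component is $\sum_iU_i^3-W^3+\cO(|\mf h|W)=\cO(\d\,\mathcal U^2)$. All these terms are $\cO(\d^2)$ in $L^{4/3}$.

\smallskip
\noindent\textbf{Splitting of the energy.} Since $J_n'(\mf w_t)[\mf h]=0$, we have $J_{n+1}(\mf z)=f(t)+(I)+(II)+\cO(\d^4)$, where
\[
(I)=\frac12\int(|\nabla W|^2+VW^2)-\frac14\int W^4,\qquad(II)=\frac12\|\mf h\|^2+\sum_jb_j\int\Big(w_jh_j+\frac{h_j^2}2\Big)W^2 .
\]

\noindent\textbf{Estimate of $(I)$.} In $B_i$ we have $W^4=4U_i^3W-3U_i^4+\cO(\d^2U_i^2)$. Hence
\[
(I)=3kE-\frac12\sum_{i,j}\int U_i^3W_j+\cO(\d^4).
\]
Since $\int_{\Omega\setminus B_i}U_i^3U_j\lesssim\d^4$ for all $i,j$,
\[
\int U_i^3W_j=\frac1{4\pi^2}\iint_{B_i\times B_j}U_i^3(x)G(x,y)U_j^3(y)\,dx\,dy+\cO(\d^4).
\]
On $B_i$, the density $U_i^3$ has mass $8\sqrt2\,\pi^2\d_i+\cO(\d^3)$, zero first moments about $\xi_i$, and second moment $\cO(\d^3)$. For $i\ne j$, Taylor's formula for $G$ gives
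\[
\int U_i^3W_j=32\pi^2\d_i\d_jG(\xi_i,\xi_j)+\cO(\d^4).
\]
For $i=j$ we use Lemma \ref{lem: green}(ii). The term $r^{-2}$ contributes $4E+\cO(\d^4)$. We expand $a$ and $H$ at $(\xi_i,\xi_i)$. The linear terms cancel under the reflection $(x,y)\mapsto(2\xi_i-x,2\xi_i-y)$. The remainders contribute $\cO(\d^4)$, because $\int_{B_i}U_i^3(y)\,|\log|x-y||\,dy\lesssim\d$ for $x\in B_i$. By scaling, there is an absolute constant $\kappa_0$ such that
\[
\int U_i^3W_i=4E+32\pi^2\d_i^2\Big[\tfrac12V(\xi_i)(\log\d_i+\kappa_0)-H(\xi_i,\xi_i)\Big]+\cO(\d^4).
\]

\noindent\textbf{Estimate of $(II)$.} Replacing $\mf h$ by $\mf h^0$ changes $\|\mf h\|^2$ by $\cO(\d^4)$, as one sees by integrating the cross term by parts. We use the identity
\[
\int|\nabla(w\zeta)|^2=\int w^2|\nabla\zeta|^2-\int\zeta^2w\Delta w ,
\]
the bound $|\nabla\zeta_{ji}|\lesssim\d^2$ outside $B_i$, and \eqref{local}. They give
\[
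(II)=\sum_{i,j}\int_{B_i}w_j^2\Big[\frac12|\nabla\zeta_{ji}|^2+b_j\Big(\zeta_{ji}+\frac{\zeta_{ji}^2}2\Big)U_i^2\Big]+\cO(\d^4).
\]
The bracket is radial about $\xi_i$ and is $\cO(\d U_i^3)$. By scaling, its integral over $B_i$ is $\kappa_j\d_i^2+\cO(\d^4)$, where $\kappa_j$ depends only on $b_j$. Taylor's formula for $w_j^2$ then yields
\[
(II)=\sum_{i,j}\kappa_jw_j(\xi_i)^2\d_i^2+\cO(\d^4).
\]
Collecting these estimates, and recalling that $\d_i^2=e^{-L}\sigma_i$, we obtain \eqref{def Q} with
\[
R(x)=H(x,x)-\frac{\kappa_0}2V(x)+\frac1{16\pi^2}\sum_{j\le n}\kappa_jw_j(x)^2 .
\]
This completes the proof of Lemma \ref{lem: ansatz}.

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, \emph{Comm. Pure Appl. Math.} 41 (1988).

\bibitem{BLR} A. Bahri, Y. Y. Li and O. Rey, On a variational problem with lack of compactness: the topological effect of the critical points at infinity, \emph{Calc. Var. Partial Differential Equations} 3 (1995).

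\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991).

\bibitem{BK} H. Brezis and T. Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979).

\bibitem{CDMP} I. Ceresa Dussel, M. Medina and A. Pistoia, Weakly competing bubbles for a critical elliptic system in higher dimensions, arXiv:2611.27737.

\bibitem{CMP} H. Chen, M. Medina and A. Pistoia, Segregated solutions for a critical elliptic system with a small interspecies repulsive force, arXiv:2203.10990.

\bibitem{Ch} R. Chill, On the \L ojasiewicz--Simon gradient inequality, \emph{J. Funct. Anal.} 201 (2003).

\bibitem{CF} M. Clapp and J. Faya, Multiple solutions to a weakly coupled purely critical elliptic system in bounded domains, arXiv:1805.10304.

\bibitem{Co} J.-M. Coron, Topologie et cas limite des injections de Sobolev, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 299 (1984).

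\bibitem{DFM} M. del Pino, P. Felmer and M. Musso, Two-bubble solutions in the super-critical Bahri--Coron's problem, \emph{Calc. Var. Partial Differential Equations} 16 (2003).

\bibitem{DMPP} M. del Pino, M. Musso, F. Pacard and A. Pistoia, Large energy entire solutions for the Yamabe equation, \emph{J. Differential Equations} 251 (2011).

\bibitem{FMP} A. J. Fern\'andez, M. Medina and A. Pistoia, Blowing-up solutions to competitive critical systems in dimension 3, arXiv:2411.07951.

\bibitem{GGZ} Z. Gao, Q. Guo and C. Zhang, Separated solutions for a critical competitive system with sublinear coupling in domains with shrinking holes, arXiv:2611.25498.

\bibitem{GLW} Y. Guo, B. Li and J. Wei, Entire nonradial solutions for non-cooperative coupled elliptic system with critical exponents in $\R^3$, \emph{J. Differential Equations} 256 (2014).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

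\bibitem{HS} H. Hueber and M. Sieveking, Uniform bounds for quotients of Green functions on $C^{1,1}$-domains, \emph{Ann. Inst. Fourier} 32 (1982).

\bibitem{PS} A. Pistoia and N. Soave, On Coron's problem for weakly coupled elliptic systems, \emph{Proc. Lond. Math. Soc.} 116 (2018); arXiv:1610.07762.

\bibitem{PST} A. Pistoia, N. Soave and H. Tavares, A fountain of positive bubbles on a Coron's problem for a competitive weakly coupled gradient system, \emph{J. Math. Pures Appl.} 135 (2020); arXiv:1812.04280.

\bibitem{ST} J.-C. Saut and R. Temam, Generic properties of nonlinear boundary value problems, \emph{Comm. Partial Differential Equations} 4 (1979).

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).

\bibitem{St} M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities, \emph{Math. Z.} 187 (1984).

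\bibitem{TVY} H. Tavares, G. Verzini and J. Yu, On the emergence of dead cores in elliptic systems with sublinear competitive interactions, arXiv:2607.25943.

\bibitem{VW} J. V\'etois and S. Wang, Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four, \emph{Adv. Nonlinear Anal.} 8 (2019).

\bibitem{WY} J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{Zh} Z. Zhao, Green function for Schr\"odinger operator and conditioned Feynman--Kac gauge, \emph{J. Math. Anal. Appl.} 116 (1986).

\end{thebibliography}

\end{document}
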